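# Least-squares collocation for nonlinear DAEs of arbitrary index: sharp convergence and index-free time stepping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that least-squares collocation of degree $N$ converges with order $N-\mu+1$ for regular nonlinear differential-algebraic equations (DAEs) of every index $\mu\le N$. The order and the condition $N\ge\mu$ are sharp. We then construct time-stepping methods of the same order for unstructured nonlinear DAEs. They use no derivative arrays, projectors, rank decisions or index reduction, and one of them solves a single linear least-squares problem per step. We also show that the Hanke–März conjecture that $N+1$ collocation points suffice is true up to index 3 and false at index 5.

## 1. Introduction

Standard integrators can fail on DAEs of index two or higher, even linear ones [12]. General solvers therefore differentiate the equations and reduce the index [10, 11]. Hanke, März and their coauthors proposed instead to collocate the DAE as it stands, using piecewise polynomials of degree $N$ and $M>N$ points per interval, and to solve in the least-squares sense.

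For regular DAEs of index $\mu$, the best previous results known to me are the following.

* **Linear boundary value problems.** The error is $O(h^{N-\mu+1})$ for the exact $L^2$ functional [2, 3], and for collocation with $M\ge N+\mu$ [4, 5]. It is conjectured in [4, §2] that $M=N+1$ suffices in general.
* **Nonlinear boundary value problems.** Hanke and März [1] treat the exact $L^2$ functional with $N\ge2\mu-1$. They show that Gauss–Newton iterates started within $O(h^s)$ of the solution, $s>\mu-\frac12$, eventually stay within $O(h^{N-\mu+1})$ of it. They leave open the collocation functional itself, convergence of the iteration, and the lower degrees that work in their experiments.
* **Time stepping.** Convergence is known for linear DAEs [6, 7]. The transfer conditions between windows require a canonical subspace of the DAE, which [7] computes by a numerical reduction procedure.

Theorem 1 below answers the questions left open in [1], and Theorem 4 shows that its order and degree thresholds are sharp. Theorems 2 and 3 give time-stepping methods for nonlinear DAEs that need no structural information.

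There are two main ideas. First, we estimate the nonlinear hidden constraints along a polynomial directly, instead of linearizing the DAE. This gives stability in a neighbourhood that does not shrink with $h$. Second, we impose continuity between steps so weakly that the collocation equations override it in the constrained directions. Each step then projects onto the hidden constraints without computing them.

## 2. Setting and results

As in [1], consider $f((Dx)',x,t)=0$ on $[a,b]$, where $f(y,x,t)\in\mathbb R^m$ and $D=[I_k\ 0]\in\mathbb R^{k\times m}$. Write $x=(u,v)$ with $u=Dx$, and put $w=(u',v)$. The DAE becomes
$$u'=Dw,\qquad F(t,u,w)=0 .$$

A *path* is a pair $p=(u,w)$ with $u'=Dw$. Its residual is the function $F(p)$, and $F'(p)z=F_u\zeta+F_w\omega$ for a path $z=(\zeta,\omega)$. All data are $C^\infty$. We fix a smooth solution $p_*=(u_*,w_*)$ on a neighbourhood of $[a,b]$ and put $T=F'(p_*)$.

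A path is *polynomial* if $\deg w\le N-1$, so that $\deg u\le N$. The *Taylor path* of a smooth path on an interval $J$ is its truncation to these degrees at the left endpoint. The truncation error is $O(|J|^N)$.

Meshes have intervals $J_j=[t_{j-1},t_j]$ of length $h_j$, with $h=\max h_j$ and $h/\min h_j$ bounded. Fix $0<\tau_1<\dots<\tau_M<1$. The *nodes* of $J=[s,s+|J|]$ are the points $s_i=s+\tau_i|J|$. Fix a symmetric positive definite matrix $\Lambda$, for example $I$, and put
$$|q|_J^2=\langle q,q\rangle_J=\sum_{i,i'}\Lambda_{ii'}\,q(s_i)\cdot q(s_{i'}).$$

We write $\|\cdot\|_J$ and $\|\cdot\|_\infty$ for the supremum norms on $J$ and $[a,b]$. The $L^2$ norm $\|p\|_2$ equals the $H^1_D$ norm of $x$ used in [1]. Constants, including those in $\lesssim$, are independent of the mesh. Throughout,
$$\mu\ge2,\qquad \kappa=N-\mu+1,\qquad M_0=\max\{N+\mu-1,\ (\mu-2)N+1\}.$$

### Hypotheses

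**(R)** The matrix $f_y$ has full column rank, and there is a constant matrix $\mathcal N$ with $\mathcal N^\mu=0$ and the following property. Along every smooth path with graph near that of $p_*$, the linearized DAE can locally be brought to the form
$$\xi'+\Omega(t)\xi=0,\qquad \mathcal N\eta'+\eta=0$$
by smooth invertible linear changes of the unknown $x$ and of the equations.

This holds in the setting of [1], where the solution lies in a regularity region of index $\mu$. All linearizations in such a region are regular with the same characteristic values [8, Ch. 3]. By [9], a regular linear DAE can be brought to the above form, with the Jordan type of $\mathcal N$ determined by those values.

Theorem 3 needs only a weaker hypothesis, on $T$ alone. Let $S_t$ be the space of values $\zeta(t)$ of smooth solutions of $Tz=0$ on $[a,b]$.

**(L)** For all smooth paths $z$ and all $t\in[a,b]$,
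$$|\omega(t)|\lesssim|\zeta(t)|+\sum_{j\le\mu-1}|(Tz)^{(j)}(t)|,\qquad \operatorname{dist}(\zeta(t),S_t)\lesssim\sum_{j\le\mu-2}|(Tz)^{(j)}(t)| .$$

This is a pointwise version of the perturbation index [13]. We show in §3 that (R) implies (L). Hypothesis (L) also allows fully implicit equations ($D=I$) and rank changes.

### The global method

Assume boundary conditions as follows.

**(B)** The solution satisfies $\beta(u(a),u(b))=0$, and $Tz=0$, $\beta'\cdot(\zeta(a),\zeta(b))=0$ has only the zero solution.

Let $X_h$ be the space of piecewise polynomial paths with continuous $u$. The method of [1] minimizes
$$\psi(p)=\sum_jh_j|F(p)|_{J_j}^2+|\beta(u(a),u(b))|^2,\qquad p\in X_h .$$

**Theorem 1.** *Assume (R), (B) and $N\ge\mu$. Let $M\ge N+1$ if $\mu\le3$, and $M\ge M_0$ otherwise. There is $r>0$ such that the following holds for small $h$, with $U_h=\{p\in X_h:\|p-p_*\|_\infty\le r\}$.*

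*(a) Every $p\in U_h$ satisfies*
$$\|p-p_*\|_2\lesssim h^{1-\mu}\big(\psi(p)^{1/2}+h^N\big).\tag{1}$$
*Minimizers $p_h$ of $\psi$ over $U_h$ exist. All of them are interior points of $U_h$ and satisfy $\|p_h-p_*\|_2\lesssim h^{\kappa}$.*

*(b) If $N\ge2\mu-1$, then $p_h$ is unique. For some $c>0$, the Gauss–Newton iteration converges to $p_h$ from every $p\in X_h$ with $\|p-p_h\|_2\le ch^{\mu-1/2}$.*

*The same holds if the sum in $\psi$ is replaced by $\|F(p)\|_2^2$.*

### Time stepping with minimal degree

The first scheme is modelled on the discrepancy principle [14]. Choose a tolerance $\varepsilon$ and a value $y_0\in\mathbb R^k$.

> **Scheme A.** Among the polynomial paths on $J_j$ with $|F(p)|_{J_j}\le\varepsilon$ and $\|p-p_*\|_{J_j}\le r$, choose $p_j=(u_j,w_j)$ minimizing $|u(t_{j-1})-y_{j-1}|$. Put $y_j=u_j(t_j)$.

The fixed radius $r$ only selects the solution branch. Let $\mathcal M_t$ be the set of consistent values $u(t)$ on this branch.

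**Theorem 2.** *Assume (R), $N\ge\mu$ and $M\ge M_0$. There are $r,c,C_0,C>0$ with the following property. If $C_0h^N\le\varepsilon\le ch^{\mu-1}$ and $|y_0-u_*(a)|\le c$, then Scheme A is well defined, and there is an exact solution $\bar p$ with*
$$\max_j\|p_j-\bar p\|_{J_j}\le Ch^{1-\mu}\varepsilon,\qquad |\bar u(a)-y_0|\le\operatorname{dist}(y_0,\mathcal M_a)+Ch^{2-\mu}\varepsilon .$$
*If $y_0=u_*(a)$, one can take $\bar p=p_*$.*

Thus $\varepsilon=C_0h^N$ gives order $\kappa$. The problem-independent choice $\varepsilon=h^N|\log h|$ loses only a logarithm, for every index $\mu\le N$. The initial value need not be consistent.

### Time stepping with one linear solve per step

For an interval $J$ with left endpoint $s$, a polynomial path $\hat p$ and $y\in\mathbb R^k$, let $\Phi(J,\hat p,y)$ be the polynomial path $p=(u,w)$ minimizing
$$|F(\hat p)+F'(\hat p)(p-\hat p)|_J^2+|J|^{N-1}\,|u(s)-y|^2 .\tag{2}$$

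> **Scheme B.** Put $p_{j+1}=\Phi(J_{j+1},p_j,u_j(t_j))$, where the polynomial $p_j$ is extrapolated to $J_{j+1}$.
>
> To start, fix $H>0$ and a guess $\hat p$. Let $i$ run from the largest integer with $2^ih_1\le H$ down to $0$, each time replacing $\hat p$ by $\Phi([a,a+2^ih_1],\hat p,u_*(a))$. The result is $p_1$.

The start adapts the multilevel idea of [1] and costs $O(|\log h|)$ solves.

**Theorem 3.** *Assume (L), $N\ge2\mu-1$ and $M\ge N+\mu-1$. Fix a sufficiently small $H$ and a polynomial path $\hat p$ with $\|\hat p-p_*\|_{[a,a+H]}\le(H/2)^{N/2}$. For small $h$, every problem (2) in Scheme B has a unique solution, and*
$$\max_j\|p_j-p_*\|_{J_j}\lesssim h^{\kappa}.$$

The accuracy required of the guess does not depend on $h$. With $M=\lfloor3N/2\rfloor$, one and the same scheme converges for all problems with $\mu\le(N+1)/2$.

### Sharpness

**Theorem 4.** *There are problems satisfying (R) and (B) with the following properties.*

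*(a) For any $\mu\ge2$, $N\ge1$ and $M\ge N+1$: a linear problem, and meshes of step ratio 2, for which the minimizer of $\psi$ has $\|p_h-p_*\|_2\gtrsim h^{\max(\kappa,0)}$.*

*(b) For $\mu\le N\le2\mu-2$: a polynomial problem for which, on fine uniform meshes, the minimizer in Theorem 1 is not unique. Gauss–Newton started at an interpolant of $p_*$ stops at a point that is not a local minimizer.*

*(c) For any $N\ge1$ and $M=N+1$ Gauss nodes: a linear problem of index 5 for which, on every mesh, $\psi$ vanishes on a whole line in $X_h$.*

## 3. The hidden constraints

We need a form of the geometric reduction of [11]. It is used only in the proofs. For a function $g(t,u)$ put $\dot g=g_t+g_uDw$. Let $(\!(\cdots)\!)$ denote the ideal of smooth functions generated by the components of the listed functions.

**Proposition 5.** *Under (R) there are smooth vector functions $g_1,\dots,g_{\mu-1}=:g$ and $W$ of $(t,u)$ such that, near the graph of $p_*$ and with $g_0$ empty,*
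$$g_{j+1}\in(\!(F,\dot g_j)\!)\quad(0\le j\le\mu-2),\qquad (\!(F,\dot g)\!)=(\!(g,\,w-W)\!).\tag{3}$$
*All $g_j$ vanish along $p_*$. Locally, $(\!(g)\!)$ is generated by functions with independent $u$-gradients.*

*Proof.* We first work with germs at a point of the graph. Put $\nu_j=\operatorname{rank}\mathcal N^j$ and $\ell=\dim\xi$, so that $k=\ell+\nu_1$.

Suppose $g_0,\dots,g_j$ have been constructed, and put $I_i=(\!(F,\dot g_i)\!)$. The induction hypothesis is:

* $g_i$ extends the vector $g_{i-1}$, vanishes along $p_*$, and has $\nu_1-\nu_{i+1}$ components with independent $u$-gradients;
* for $i<j$ we have $I_i=(\!(g_{i+1},F_i)\!)$ for some $F_i(t,u,w)$ with $\partial_wF_i$ of full row rank.

Let $Z_j$ be the zero set of $I_j$. It contains the graph of $p_*$. At a point of $Z_j$, let $K$ be the kernel of $\partial_{(u,w)}(F,\dot g_j)$. We compute $K$ from (R).

Take total time derivatives, treating $w',w'',\dots$ as independent variables. For $i<j$ we have $I_{i+1}=(\!(g_{i+1},\dot g_{i+1},F_i)\!)$. Hence, for $s\ge1$, the ideal generated by $I_i$ and its first $s$ derivatives is also generated by $I_{i+1}$, its first $s-1$ derivatives, and $F_i^{(s)}$. Iterating gives
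$$(\!(F,F^{(1)},\dots,F^{(j)})\!)=I_j+(\!(F_{j-1}^{(1)},\dots,F_0^{(j)})\!).$$

Now $F_{j-s}^{(s)}$ equals $\partial_wF_{j-s}\,w^{(s)}$ plus terms in lower derivatives. So the additional equations on the right, and their linearizations, can be solved successively for the higher derivatives. This has two consequences. Through each point of $Z_j$ passes a smooth path $p$ whose residual vanishes there together with its first $j$ derivatives. Moreover, $K$ consists of the values $z(t)$ of those paths $z$ for which $F'(p)z$ vanishes at $t$ together with its first $j$ derivatives.

Since $f_y$ is injective, such a value is determined by its $x$-part, that is, by $(\xi(t),\eta(t))$. In the canonical form, $\xi(t)$ is arbitrary and $\eta(t)=(-\mathcal N)^{j+1}\eta^{(j+1)}(t)$ ranges over $\operatorname{im}\mathcal N^{j+1}$. The leading coefficient $f_yD$ transforms into $\operatorname{diag}(I,\mathcal N)$, so $\zeta(t)=0$ exactly when $\xi(t)=0$ and $\mathcal N\eta(t)=0$. Therefore
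$$\dim K=\ell+\nu_{j+1},\qquad \dim(K\cap\{\zeta=0\})=\nu_{j+1}-\nu_{j+2}.$$

By the first identity, the $m+\nu_1-\nu_{j+1}$ generators of $I_j$ have independent $(u,w)$-gradients. So $Z_j$ is a manifold submersing onto the $t$-axis, and $I_j$ is its vanishing ideal.

By the second identity, the projection of $Z_j$ to $(t,u)$ has constant rank. Its image is a submanifold of $\{g_j=0\}$ with codimension $\nu_1-\nu_{j+2}$ in $(t,u)$-space. Extend $g_j$ to a defining function $g_{j+1}$ of this image. Let $F_j$ consist of $m-\nu_{j+1}+\nu_{j+2}$ generators of $I_j$ with independent $w$-gradients. The components of $(g_{j+1},F_j)$ are independent and vanish on $Z_j$, and their number is its codimension. Hence they generate $I_j$, which completes the induction.

For $j=\mu-1$ we get $g_\mu=g_{\mu-1}$, and $\partial_wF_{\mu-1}$ is invertible. Solving $F_{\mu-1}=0$ for $w=W(t,u)$ gives (3) locally.

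The ideals $I_j$ and the manifolds $\{g_j=0\}$ do not depend on the choices made. Take a finite partition of unity $\chi_\alpha(t)$. Replace $g_j$ by the stacked vector $(\chi_\alpha g_j^\alpha)_\alpha$ and $W$ by $\sum\chi_\alpha W^\alpha$. This changes none of the ideals in (3), because $g_j^\alpha\in I_{j-1}$ and the $W^\alpha$ agree on $\{g=0\}$. The coefficients expressing (3) are also glued by a partition of unity. ∎

By (3), the smooth solutions near $p_*$ are exactly the paths $(u,W(\cdot,u))$ that satisfy
$$u'=DW(t,u)\tag{4}$$
and have $g=0$ at one time, hence at all times. Thus $\mathcal M_t=\{g(t,\cdot)=0\}$, and $\operatorname{dist}(u,\mathcal M_t)\lesssim|g(t,u)|$.

Linearizing the second relation in (3) along $p_*$ gives
$$\zeta'=DW_u\zeta,\quad g_u\zeta=0\text{ at one time}\quad\Longrightarrow\quad T(\zeta,W_u\zeta)=0.\tag{5}$$
In particular $\ker g_u\subset S_t$. Linearizing all of (3) shows that $g_u\zeta$ is a smooth combination of $Tz,\dots,(Tz)^{(\mu-2)}$, and that $\omega-W_u\zeta$ is a smooth combination of $Tz,\dots,(Tz)^{(\mu-1)}$. Hence (R) implies (L).

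## 4. The local nonlinear estimate

Let $J$ have length comparable to $h$. For $K$ points $s_i\in J$ separated by $\gtrsim h$, every smooth $\varphi$ satisfies the sampling inequality
$$h^s\|\varphi^{(s)}\|_J\lesssim\max_i|\varphi(s_i)|+h^K\|\varphi^{(K)}\|_J,\qquad0\le s\le K.\tag{6}$$
To prove it, subtract a Taylor polynomial of degree $K-1$ and use equivalence of norms on polynomials.

Below, $g_j$ and $W$ are evaluated along the path under consideration.

**Lemma 6.** *Assume (R) and $M\ge M_0$, and let $r$ and $h$ be small. Every polynomial path with $\|p-p_*\|_J\le r$ satisfies*
$$\|g\|_J+h\|w-W\|_J\lesssim h^{2-\mu}(\rho+h^N),\tag{7}$$
*where $\rho$ is the maximum of $|F(p)|$ over the nodes.*

*Proof.* Put $\delta=\|w-W\|_J$, so that $\delta\lesssim r$.

*Step 1: smooth functions of $(t,u)$ are nearly polynomial along $p$.* Let $\tilde u$ solve (4) with the same value as $u$ at the left endpoint. Its derivatives are uniformly bounded, and Gronwall's inequality gives $\|u'-\tilde u'\|_J\lesssim\delta$. Apply Markov's inequality to the derivative of the difference between $u$ and the degree $N$ Taylor polynomial of $\tilde u$. This gives
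$$h^s\|u^{(s)}\|_J\lesssim h^s+h\delta\qquad(1\le s\le N).$$
The higher derivatives of $u$ vanish. For smooth $\varphi(t,u)$, the chain rule now yields
$$h^K\Big\|\frac{d^K}{dt^K}\varphi(t,u(t))\Big\|_J\lesssim\sum_{i=0}^K(h\delta)^i\,h^{\max(K-iN,\,0)}.\tag{8}$$
Indeed, in each product, $i$ factors bounded by $h\delta$ account for at most $iN$ of the $K$ differentiations.

Take $K=M$. The term $i=0$ is at most $h^N$, and the term $i=1$ is at most $h^\mu\delta$. For $i\ge2$ the exponent of $h$ is at least $\mu-1$. This is clear for $i\ge\mu-1$, and otherwise it follows from
$$M-iN\ge(\mu-2-i)N+1\ge\mu-1-i.$$
So the right side of (8) is $O(E)$, where
$$E=\rho+h^N+h^{\mu-1}\delta(h+\delta).$$

*Step 2: estimating the constraints in turn.* By (3), $|g_1|\lesssim\rho$ at the nodes. By (6), $\|g_1\|_J+h\|\dot g_1\|_J\lesssim E$. At the nodes we also have $|g_{j+1}|\lesssim\rho+|\dot g_j|$. Induction with (6) gives
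$$\|g_j\|_J+h\|\dot g_j\|_J\lesssim h^{1-j}E\qquad(1\le j\le\mu-1).$$
Finally, $|w-W|\lesssim\rho+|\dot g|$ at the nodes, and $w^{(M)}=0$. Hence
$$\delta\lesssim h^{1-\mu}E=h^{1-\mu}(\rho+h^N)+\delta(h+\delta).$$
For small $r$ and $h$ the last term is absorbed. Then $E\lesssim\rho+h^N$, and (7) follows. ∎

For $\mu=2$ we have $M_0=N+1$. For $\mu=3$ we have $M_0=N+2$, and continuity of $u$ replaces the extra node.

**Lemma 7.** *Let $\mu=3$ and $M=N+1$. Then (7) holds for $p\in U_h$ on the union $J$ of two adjacent mesh intervals $J_-,J_+$, with $\rho$ taken over the nodes of both.*

*Proof.* Define $\delta$ and $E$ as before, and let $\bar t$ be the common endpoint. On each interval, the right side of (8) is $O(h^N+h^2\delta)=O(E/h)$ for $K=N+1$, and $O(E)$ for $K=N+2$. In particular, (6) gives
$$h\|\dot g_1\|_J\lesssim\rho+h^N+h^2\delta,\qquad\text{so}\qquad(h+\delta)\|\dot g_1\|_J\lesssim E/h.$$

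Let $\pi_\pm$ be the polynomial of degree $N+1$ that vanishes at the nodes of $J_\pm$ and equals 1 at $\bar t$. Put $\gamma=g_1(\bar t,u(\bar t))$. Apply (6) to $g_1-\gamma\pi_\pm$, using the nodes and $\bar t$. This gives $\dot g_1=\gamma\pi_\pm'+O(E/h)$ on $J_\pm$.

By (3), $g_2=AF+B\dot g_1$ with smooth matrices $A$ and $B$. Along $p$ on $J$ we have $B=B_0+O(h+\delta)$ for a constant matrix $B_0$. Therefore
$$g_2=B_0\gamma\,\pi_\pm'+O(E/h)$$
at the nodes. Since $\deg\pi_\pm'=N$, inequality (6) with $K=N+1$ extends this to all of $J_\pm$.

Now $g_2$ is continuous at $\bar t$, whereas $\pi_-'(\bar t)\ge1/h$ and $\pi_+'(\bar t)\le-1/h$. Hence $|B_0\gamma|\lesssim E$, and (6) gives $\|g_2\|_J+h\|\dot g_2\|_J\lesssim E/h$. The proof ends as in Lemma 6. ∎

## 5. Proof of Theorem 1

**(a)** Put $\sigma=h^{1-\mu}(\psi(p)^{1/2}+h^N)$. Summing the squares of the local estimates gives
$$\|w-W\|_2+|g(a,u(a))|\lesssim\sigma.$$
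Thus $e=u-u_*$ satisfies
$$\|e'-DW_ue\|_2+|g_ue(a)|+|\beta'\cdot(e(a),e(b))|\lesssim\sigma+\|e\|_\infty^2,$$
with coefficients evaluated along $p_*$.

By (5) and (B), the corresponding homogeneous ODE boundary value problem has only the zero solution. Variation of constants gives $\|e\|_\infty\lesssim\sigma+\|e\|_\infty^2$. For small $r$ we obtain $\|e\|_\infty\lesssim\sigma$, and then $\|w-w_*\|_2\lesssim\sigma$. This proves (1).

Approximate $w_*$ by its Taylor polynomial on each interval, and integrate from $u_*(a)$. This gives $p_I\in X_h$ with $\|p_I-p_*\|_\infty\lesssim h^N$ and $\psi(p_I)\lesssim h^{2N}$. Minimizers exist because $U_h$ is compact, and (1) gives $\|p_h-p_*\|_2\lesssim h^\kappa$. The inverse inequality for $p_h-p_I$ gives $\|p_h-p_*\|_\infty\lesssim h^{\kappa-1/2}\to0$. So $p_h$ is an interior point.

**(b)** Write $\psi=\|R\|^2$, where $R(p)$ is the weighted residual vector, and give $X_h$ the norm $\|\cdot\|_2$. On $U_h$,
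$$\|R'(p)-R'(\tilde p)\|\lesssim\|p-\tilde p\|_\infty\lesssim h^{-1/2}\|p-\tilde p\|_2.\tag{9}$$
Apply (1) to $p_h+z$ with $\|z\|_2=h^{\mu-1/4}$. This gives
$$\|z\|_2\lesssim h^{1-\mu}\|R'(p_h)z\|+h^\kappa+h^{1/2-\mu}\|z\|_2^2 .$$
Since $\kappa\ge\mu$, the last two terms are $o(\|z\|_2)$. By homogeneity, $\|R'(p_h)z\|\gtrsim h^{\mu-1}\|z\|_2$ for all $z\in X_h$. By (9), the same bound holds for $G=R'(p)$ when $\|p-p_h\|_2\le ch^{\mu-1/2}$ and $c$ is small.

Since $R'(p_h)^*R(p_h)=0$, the Gauss–Newton iterate $p^+=p-G^\dagger R(p)$ satisfies
$$p^+-p_h=G^\dagger\big[G(p-p_h)-R(p)+R(p_h)\big]-(G^*G)^{-1}\big(G-R'(p_h)\big)^*R(p_h).$$
Consequently
$$\|p^+-p_h\|_2\lesssim\big(h^{1/2-\mu}\|p-p_h\|_2+h^{N-2\mu+3/2}\big)\|p-p_h\|_2 .$$
For small $c$ and $h$, each iteration at least halves the distance to $p_h$. Any other minimizer is a fixed point within $O(h^\mu)$ of $p_h$, so it equals $p_h$.

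For the $L^2$ functional, divide each $J_j$ into $2M_0+1$ equal parts. In every second part, choose a point where $|F(p)|$ is least. These $M_0$ points are uniformly separated, and at them $\rho^2\lesssim h_j^{-1}\int_{J_j}|F(p)|^2$. Lemma 6 applies with these points, and the rest of the proof is unchanged. ∎

## 6. Proof of Theorem 2

Take $r$ from Lemma 6 and put $\vartheta=h^{2-\mu}\varepsilon\le ch$. The assumptions force $h$ to be small when $c$ is small. By Lemma 6, every path admissible in Scheme A satisfies
$$\operatorname{dist}(u(t),\mathcal M_t)+h\|w-W\|_{J_j}\lesssim\vartheta\qquad(t\in J_j).\tag{10}$$

Suppose that $y_{j-1}$ lies within a small fixed distance $r_1$ of $u_*(t_{j-1})$. Consider the exact solution through a point of $\mathcal M_{t_{j-1}}$ nearest to $y_{j-1}$. Its Taylor path has residual $O(h^N)$, so it is admissible if $C_0$ is large. Hence $p_j$ exists by compactness, and
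$$|u_j(t_{j-1})-y_{j-1}|\le\operatorname{dist}(y_{j-1},\mathcal M_{t_{j-1}}).\tag{11}$$
For $j\ge2$ the right side is $O(\vartheta)$, by (10) for the preceding step.

Let $\bar p$ be the solution starting at a point of $\mathcal M_a$ nearest to $u_1(a)$. The bound on $|\bar u(a)-y_0|$ follows from (10) and (11). In particular, $\bar p$ exists on $[a,b]$ and lies within $O(c)$ of $p_*$.

As long as it is defined, the computed $u$ solves (4) with defect $O(\vartheta/h)$ and with $O(1/h)$ jumps of size $O(\vartheta)$. Gronwall's inequality and (10) give $\|p_j-\bar p\|_{J_j}\lesssim\vartheta/h\le c$. For small $c$ this keeps $y_j$ within $r_1$ of $u_*(t_j)$, so the induction continues up to $b$.

If $y_0=u_*(a)$, then $\|\bar p-p_*\|_\infty\lesssim\vartheta$, and $\bar p$ can be replaced by $p_*$. ∎

## 7. Proof of Theorem 3

The hypothesis $N\ge2\mu-1$ means $\kappa\ge(N+1)/2$.

**Lemma 8.** *Assume (L), $N\ge2\mu-1$ and $M\ge N+\mu-1$. Let $J=[s,s+h]$ with $h$ small, and put*
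$$\delta=\|\hat p-p_*\|_J,\qquad e=y-u_*(s),\qquad d=\operatorname{dist}(e,S_s).$$
*Suppose $\delta\le h^{N/2}$, $|e|\le h^{N/2}$ and $d\le h^\kappa$. Then $p=\Phi(J,\hat p,y)$ is uniquely defined. With $e^+=u(s+h)-u_*(s+h)$,*
$$\begin{aligned}
|e^+|&\le(1+Ch)|e|+C(d+h\delta+h^{\kappa+1}),\\
\|p-p_*\|_J&\lesssim|e^+|+h^\kappa,\\
\operatorname{dist}(e^+,S_{s+h})&\lesssim h^{\kappa+1}+h^2|e^+| .
\end{aligned}$$

*Proof. Step 1: linear estimates.* Let $z$ be a polynomial path. Markov's inequality bounds all its derivatives by $Ch^{1-N}\|z\|_J$. Hence $h^M\|(Tz)^{(M)}\|_J\lesssim h^\mu\|z\|_J$. Combine (6) and (L) with $\|\zeta\|_J\le|\zeta(t)|+h\|\omega\|_J$, and absorb the terms $h\|z\|_J$. For every $t\in J$ this gives
$$\|z\|_J\lesssim|\zeta(t)|+h^{1-\mu}|Tz|_J,\qquad\operatorname{dist}(\zeta(t),S_t)\lesssim h^{2-\mu}|Tz|_J+h^2\|z\|_J.\tag{12}$$

Put $\lambda=h^{(N-1)/2}\le h^{\mu-1}$ and $\hat T=F'(\hat p)$. Then $|(\hat T-T)z|_J\lesssim\delta\|z\|_J$ and $\delta\le h^{1/2}\lambda$. So (12) implies
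$$\lambda\|z\|_J\lesssim\lambda|\zeta(s)|+|\hat Tz|_J.\tag{13}$$
Thus (2) has a unique minimizer.

*Step 2: the residual.* Let $p^\circ$ be the Taylor path of $p_*$. From now on let $z=p-p^\circ$ and $\Delta=\zeta(s)-e$. The functional (2) equals
$$|q_0+\hat Tz|_J^2+\lambda^2|\Delta|^2,\qquad q_0=F(\hat p)+\hat T(p^\circ-\hat p).$$
Here $q_0=F(p^\circ)+O(\|p^\circ-\hat p\|_J^2)=O(h^N)$.

By (L) and Gronwall's inequality, a solution of the homogeneous linearized equation is determined by its value $\gamma\in S_s$ and is uniformly $O(|\gamma|)$. These solutions form a finite-dimensional space, so their derivatives are also $O(|\gamma|)$. The corresponding Taylor path $Y\gamma$ therefore satisfies
$$|\hat TY\gamma|_J\lesssim(\delta+h^N)|\gamma|.\tag{14}$$

Let $\Pi$ be the orthogonal projector onto $S_s$. Compare $z$ with $Y\Pi e$. Since $\delta|e|\le h^N$ and $\lambda d\le h^N$, we obtain
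$$|q_0+\hat Tz|_J+\lambda|\Delta|\lesssim h^N .$$
By (13), $\|z\|_J\lesssim h^{N/2}$. Hence $|Tz|_J\lesssim h^N+\delta\|z\|_J\lesssim h^N$.

Since $e^+=\zeta(s+h)+O(h^{N+1})$, the estimates (12) at $t=s+h$ give $\|z\|_J\lesssim|e^+|+h^\kappa$ and the last two assertions.

*Step 3: the jump.* For $\gamma\in S_s$, the normal equations give
$$\lambda^2\,\Delta\cdot\gamma=-\langle q_0+\hat Tz,\ \hat TY\gamma\rangle_J .$$
By (14), $|\Pi\Delta|\lesssim h(\delta+h^N)$. By (12) at $t=s$,
$$|(I-\Pi)\Delta|\lesssim d+h^{\kappa+1}+h^2\|z\|_J.$$
Therefore
$$|e^+|\le|e|+|\Delta|+h\|z\|_J+Ch^{N+1}\le|e|+C\big(d+h\delta+h^{\kappa+1}+h|e^+|\big),$$
which gives the first assertion. ∎

*Proof of Theorem 3.* In the starting phase, $e=d=0$. The first interval has length greater than $H/2$, so the lemma applies to it. A step on an interval of length $L\le H$ turns an error $\delta\le L^{N/2}$ into an error
$$\delta^+\le C(L\delta+L^\kappa).$$
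For small $H$ this is at most $(L/2)^{N/2}$, so the lemma applies again. Moreover,
$$\frac{\delta^+}{(L/2)^\kappa}\le\frac12\,\frac{\delta}{L^\kappa}+C.$$
Hence the predictor used on $J_1$ has error $O(h^\kappa)$, with a constant depending on $H$.

Let $\delta_j,e_j,d_j$ be the data of the step on $J_{j+1}$. Extrapolating a polynomial of fixed degree to a neighbouring interval increases its norm by at most a constant factor. So, as long as the lemma has applied to the preceding steps,
$$\delta_j\lesssim|e_j|+h^\kappa,\qquad d_j\lesssim h^{\kappa+1}+h^2|e_j|.$$
When it applies to the next step, it gives
$$|e_{j+1}|\le(1+Ch)|e_j|+Ch^{\kappa+1}.$$
Since $e_0=0$, we get $|e_j|+\delta_j\lesssim h^\kappa$ and $d_j\lesssim h^{\kappa+1}$, uniformly in $j$. Because $\kappa>N/2$, the hypotheses of the lemma persist for small $h$. Its second assertion completes the proof. ∎

## 8. Proof of Theorem 4

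All examples are posed on $[0,1]$ and need no boundary conditions. For (a) and (b), consider
$$\theta x_1=0,\qquad\theta^{-1}(x_i'-x_{i+1})=0\quad(1\le i<\mu),\qquad v+G(t,x_\mu)-t^N=0,\tag{15}$$
where $G(t,0)=0$. The differentiated variables are $x_1,\dots,x_{\mu-1}$, and the solution is $x=0$, $v=t^N$. In any linearization, a change of the variable $v$ gives a constant nilpotent system of index $\mu$. So (R) and (B) hold. The parameter $\theta>0$ will be small and fixed, and the constants below do not depend on it.

Let $\pi_j$ be the monic polynomial of degree $N$ that is orthogonal to lower degrees for $\langle\cdot,\cdot\rangle_{J_j}$. Then $|\pi_j|_{J_j}^2=c_0h_j^{2N}$ with $c_0>0$.

Given a step function with period $O(h)$, mean zero and bounded values $\sigma_j$ on $J_j$, let $Q$ be its periodic $N$-fold primitive of mean zero. It is a $C^{N-1}$ spline of degree $N$, and $\|Q^{(i)}\|_\infty\lesssim h^{N-i}$.

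**(a)** First let $N\ge\mu-1$, and take $G=t^{\mu-1}x_\mu$. Use steps alternately equal to $h$ and $h/2$, with $\sigma_j=1$ and $\sigma_j=-2$ respectively. The quadratic part of $\psi$ is positive definite, so the minimizer $(x,v)$ is unique.

Comparison with $x=0$ and the best $v$ gives $\psi\lesssim h^{2N}$. Hence
$$\|x_1\|_2\lesssim h^N/\theta,\qquad\|x_i'-x_{i+1}\|_2\lesssim\theta h^N.$$
By inverse inequalities, all piecewise derivatives of $\varphi=x_\mu-x_1^{(\mu-1)}$ are $O(\theta)$ in $L^2$.

Test the normal equations with the direction whose $x_i$-component is $Q^{(i-1)}$. Choose its $v$-component so that the last linearized residual is $\sigma_j\pi_j/\kappa!$ on $J_j$. This direction lies in $X_h$. The first equation of (15) contributes $O(\theta h^{2N})$, and the middle equations contribute nothing. Therefore
$$\sum_jh_j\sigma_j\langle t^{\mu-1}x_\mu-t^N,\pi_j\rangle_{J_j}=O(\theta h^{2N}).$$

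The contribution of $\varphi$ is also $O(\theta h^{2N})$, since $|\langle q,\pi_j\rangle_{J_j}|\lesssim h^{2N}\|q^{(N)}\|_{J_j}$. On $J_j$, the polynomial $t^{\mu-1}x_1^{(\mu-1)}$ has degree at most $N$, with $t^N$-coefficient $x_1^{(N)}/\kappa!$. Thus
$$\sum_jh_j^{2N+1}\sigma_j\Big(\frac{x_1^{(N)}|_{J_j}}{\kappa!}-1\Big)=O(\theta h^{2N}).$$

But $\sum_jh_j^{2N+1}\sigma_j\gtrsim h^{2N}$. For small $\theta$ it follows that $\|x_1^{(N)}\|_2\gtrsim1$, and then $\|x_\mu^{(\kappa)}\|_2\gtrsim1$. The inverse inequality gives $\|x_\mu\|_2\gtrsim h^\kappa$.

If $N<\mu-1$, use the example of index $N+1$ and append an uncoupled homogeneous chain of length $\mu$.

**(b)** Take $G=t^{2\mu-2-N}x_\mu^2$, a uniform mesh, and $\sigma_j=(-1)^j\kappa!$. Put $x_i=\alpha Q^{(i-1)}$ with $|\alpha|\le1$. On each interval, $G$ is then a polynomial of degree at most $N$ with $t^N$-coefficient $\alpha^2$. With the best choice of $v$, this path lies in $U_h$ for small $h$, and
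$$\psi=\big(c_0(1-\alpha^2)^2+O(\theta^2)\alpha^2\big)h^{2N}.$$

The point $\alpha=0$ minimizes $\psi$ among all paths with $x=0$. For small $\theta$, the formula shows that it is not a local minimizer in $X_h$. Hence every minimizer has $x\ne0$, and the symmetry $(x,v)\mapsto(-x,v)$ produces a second one.

At $x=0$ the linearized equations decouple. So Gauss–Newton maps every path with $x=0$ to the point $\alpha=0$, where it stays.

**(c)** Put $n=N+1$. The monic Legendre polynomial on $[0,1]$ is
$$P=t^n-\tfrac n2t^{n-1}+\gamma t^{n-2}+\cdots,\qquad\gamma=\frac{n(n-1)^2}{4(2n-1)}.$$
It satisfies $P'(1)=n(n+1)P(1)$ and $2P''(1)=(n-1)(n+2)P'(1)$. Define
$$\eta_1=(t-1)P,\qquad\eta_2=(t-1)(P'+2P),\qquad\eta_3=\eta_2'-(n^2+n+2)P,$$
and $\eta_4=\eta_3'$, $\eta_5=\eta_4'$. Then $\eta_1,\dots,\eta_4$ vanish at $t=1$. At the Gauss nodes,
$$\eta_1=0,\qquad\eta_i'-\eta_{i+1}=0\quad(1\le i\le4).\tag{16}$$

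We lower the degrees by a time-dependent change of variables, as in the examples of [12]. We claim that there are constants $c_{ij}$ and polynomials $x_1,\dots,x_4$ of degree at most $N$ with
$$\eta_i=x_i+\sum_{i<j\le4}c_{ij}t^{j-i}x_j\quad(i\le4),\qquad\eta_5=x_5.\tag{17}$$

Direct expansion gives
$$\eta_2=2t^{n+1}-2t^n-\tfrac{2n\gamma}{n-1}t^{n-1}+\cdots,\qquad\eta_3=A_0t^n+A_1t^{n-1}+A_2t^{n-2}+\cdots,$$
where
$$A_0=-n(n-1),\qquad A_1=\tfrac12n(n-1)(n+2),\qquad A_2=-(n+1)(n+2)\gamma.$$
So $x_4=\eta_3'$ and $x_3=\eta_3-tx_4/n$ have degree exactly $N$.

Subtract multiples of $t^2x_4$ and $tx_3$ from $\eta_2$ to obtain $x_2$ of degree at most $N$. Its degree is exactly $N$, because the coefficients of $t^{n+1},t^n,t^{n-1}$ in $\eta_2$, $t\eta_3$ and $ntx_3$ have determinant
$$\det\begin{pmatrix}2&-2&-\frac{2n\gamma}{n-1}\\A_0&A_1&A_2\\0&A_1&2A_2\end{pmatrix}=\gamma\,n(n-1)(n+2)^2\ne0 .$$
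Finally, subtract multiples of $t^2x_3$ and $tx_2$ from $\eta_1$ to obtain $x_1$. This proves the claim. Also $\deg x_5=N-1$, and $x_1,\dots,x_4$ vanish at $t=1$.

Now regard (16) and (17) as a linear DAE for $x$. It satisfies (R) with index 5, and its only solution is zero. On any mesh, take the functions $h_1^{5-i}x_i(t/h_1)$ on $[0,h_1]$ and extend them by zero. They define a nonzero element of $X_h$. By the homogeneity of (16) and (17), its residual vanishes at every node. So $\psi$ vanishes on all its multiples. ∎

## 9. Scope

The results are local around a smooth solution and assume exact arithmetic. Theorems 1(a) and 2 concern the solutions of finite-dimensional optimization problems. Convergence of an explicit algorithm is proved for $N\ge2\mu-1$, in Theorems 1(b) and 3. I do not claim that $M_0$ is optimal for $\mu\ge4$. Whether $M=N+1$ suffices at index 4 remains open.
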